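# Full rehydration for semistrict higher categories

Claude

*Autonomous unpublished manuscript*

## Abstract

The type theories $\mathrm{Catt}_{\mathsf{su}}$ and $\mathrm{Catt}_{\mathsf{sua}}$ extend Catt, a type theory for weak $\infty$-categories, with a decidable equality. The first has strict units, and the second has strict units and associativity. They were known to be conservative over Catt in pasting contexts. We prove that both are conservative in every context: a semistrict term of a weak type is definitionally equal to a weak term of that type, and the choice of this term is contractible.

It follows that every weak $\infty$-category is connected to a strictly unital and associative one by a span of trivial fibrations. The proof also constructs a Quillen model structure on weak $\infty$-categories in which the cofibrations are generated by the boundary inclusions of discs and every object is fibrant.

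# Introduction

A definition of semistrict higher category should trivialise part of the coherence data of a weak higher category, and it should lose nothing by doing so. Finster, Reutter, Rice and Vicary [FRVR22; FRV24] approach the first requirement by adding equations to the type theory Catt of Finster and Mimram [FM17]. The resulting theories $\mathrm{Catt}_{\mathsf{su}}$ and $\mathrm{Catt}_{\mathsf{sua}}$ are developed in Rice's thesis [Ric25], which proves that both have unique normal forms and decidable equality. This paper establishes the second requirement.

**Rehydration.** To *rehydrate* a semistrict term is to restore the missing coherences, producing a Catt term. Rice proves that this is possible over a pasting context [Ric25, Theorem 4.5.3], extending a result of [FRVR22]. He leaves arbitrary contexts open, and suggests showing that the rehydrations of a term form a contractible globular set [Ric25, §4.5.2]. The restriction matters, since the contexts of the Eckmann–Hilton argument and the syllepsis are not pasting contexts. Benjamin, Markakis, Offord, Sarti and Vicary have since constructed cylinder composites and Eckmann–Hilton cells directly in Catt [BMO+25a; BMO+25b].

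We prove the following for both $\mathcal R=\mathsf{su}$ and $\mathcal R=\mathsf{sua}$.

- If $\Gamma\vdash A$ in Catt and $\Gamma\vdash_{\mathcal R}t:A$, then there is a Catt term $\Gamma\vdash s:A$ with $\Gamma\vdash_{\mathcal R}s=t$. Here $\Gamma$ is any Catt context (Theorem 4.1).
- Every weak $\infty$-category $X$ admits trivial fibrations $X\leftarrow X'\to Y$, where $Y$ is a model of $\mathrm{Catt}_{\mathcal R}$ (Corollary 4.4).

**Semistrictification.** In dimension three, every tricategory is equivalent to a Gray-category [GPS95]. Batanin, Cisinski and Weber define strictly unital higher categories operadically [BCW13]. Chanavat and Hadzihasanovic prove a semistrictification theorem in all dimensions for a different, non-algebraic weak model, obtaining strict associativity and interchange for round composites [CH25]. Our theorem concerns the algebraic globular $\infty$-categories of Batanin, Leinster and Maltsiniotis, and makes the units strict.

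**Homotopy theory of globular $\infty$-categories.** We need to know that freely attaching an equivalence to a cell does not change an $\infty$-category up to equivalence. For $\infty$-groupoids this was Henry's pushout conjecture [Hen16], approached through cylinders by Lanari [Lan20] and recently proved by OpenAI [OAI26]. The outline of our Section 2 is that of [OAI26]: truncate, use cylinders that are constant below a dimension $n$, interpret operations one at a time in contractible representing objects, and descend on $n$.

The inductive step of [OAI26] uses that a disc is an interval, which fails for directed cells. We replace that step with a descent argument. We also work over a semistrict base, which is what turns equivalences into definitional equalities. One consequence is a model structure on weak $\infty$-categories (Theorem 2.11), analogous to the strict one of [LMW10]. Constructing such a structure is a stated goal of Fujii, Hoshino and Maehara [FHM25].

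**Overview.**

- Section 1 states the results we assume, and strengthens rehydration for pasting contexts so that the type can be prescribed.
- Section 2 constructs the model structures and gives a criterion for recognising homotopy colimits.
- Section 3 uses normal forms to give a cell structure to a nerve of each semistrict context.
- Section 4 proves the rehydration theorem and its consequences.

# 1 Background

We use the syntax of [Ric25], with the regular operation set. A substitution $\Delta\to\Gamma$ sends variables of $\Delta$ to terms of $\Gamma$. All maps are composed in the order of functions.

## 1.1 Weak $\infty$-categories

We identify a planar rooted *tree* with its pasting diagram and its ps-context. Its *leaves* are its locally maximal variables, and the linear trees are the discs $D^k$. A globular map between trees is called *inert*; such maps are injective.

A *sphere* in a globular set $X$ is a map $a:\partial D^k\to X$, where $\partial D^0=\emptyset$. A *filler* of $a$ is a $k$-cell with boundary $a$. A map $f$ is a *trivial fibration* if every filler of $fa$ is the image of a filler of $a$.

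A *coherence* $c=(S,A)$ consists of a tree $S$ and a type $A$ over $S$ satisfying the support condition. Its dimension $\dim c=\dim A$ is at least $\dim S$, and $A$ mentions only coherences of smaller dimension. We abbreviate $\mathsf{Coh}_{(S;A)}[\sigma]$ to $c[\sigma]$. The following facts come from [BFM24; DFM+24; BMS24].

**(W1)** A weak $\infty$-category, or model of Catt, is a globular set $X$ with a filler $c[\sigma]$ of $A[\sigma]$ for every coherence $c=(S,A)$ and globular map $\sigma:S\to X$. There are no further equations. With the maps that strictly preserve these operations, the models form a locally finitely presentable category $\mathcal W$.

**(W2)** The terms of a context $\Gamma$ form a model $F\Gamma$, and $F$ is fully faithful. The model $F\emptyset$ is empty, and $F(\Gamma,x:A)$ is the pushout of $F\partial D^k\to FD^k$ along $A$, where $k=\dim A$. We call such a pushout *attaching a $k$-cell*. We also write $FG$ for the free model on a globular set $G$.

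**(W3)** Let $G^*$ be the free strict $\infty$-category on $G$. Its $k$-cells are the maps $\rho:S\to G$ from trees of dimension at most $k$. The canonical map $FG\to G^*$, written $s\mapsto s^*$, is a trivial fibration. More precisely, if $s,s'$ are parallel and $\rho$ is a cell $s^*\to s'^*$, then $\rho$ lifts to a cell $s\to s'$ of the form $c[\rho]$. When $G$ is a tree, $s^*$ records the support and dimension of $s$.

For $-1\le N\le\infty$, define $\mathcal W^N$ as in (W1), using only cells and coherences of dimension at most $N$. Truncation $\mathrm{tr}_m:\mathcal W^N\to\mathcal W^m$ has a fully faithful right adjoint $\mathrm{cosk}$, which gives every higher sphere a unique filler, and a fully faithful left adjoint $\mathrm{sk}$. In particular, attaching cells of dimension greater than $m$ does not change $\mathrm{tr}_m$.

Given $B\to\mathrm{tr}_mY$, put
$$Y|B=Y\times_{\mathrm{cosk}\,\mathrm{tr}_mY}\mathrm{cosk}\,B.$$
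This has $m$-truncation $B$, and its higher cells are pulled back from $Y$.

## 1.2 The theories $\mathrm{Catt}_{\mathsf{su}}$ and $\mathrm{Catt}_{\mathsf{sua}}$

Fix $\mathcal R\in\{\mathsf{su},\mathsf{sua}\}$. Syntax of $\mathrm{Catt}_{\mathcal R}$ is taken up to definitional equality. Numbered references in this subsection are to [Ric25].

A *semistrict model* is a presheaf on the category of ps-contexts of $\mathrm{Catt}_{\mathcal R}$ which sends globular sums to limits. It has an underlying weak $\infty$-category. The terms of a context $\Gamma$ form a semistrict model $\overline\Gamma$. For a tree $S$, maps of semistrict models $\overline S\to Y$ correspond to globular maps $S\to Y$, and when $Y=\overline\Gamma$ these are the substitutions $S\to\Gamma$ (§4.5). For a Catt context there is a morphism
$$K:F\Gamma\to\overline\Gamma$$
sending each term to its class.

A *branch* of a tree $S$ is a non-root node whose subtree is linear. Its *height* $b$ is the height of its parent, and it ends in a leaf $x$ of some dimension $l>b$. The *cells of the branch* are $x$ and its faces of dimension greater than $b$. A tree has *trunk height at least $b$* if it is a $b$-fold suspension.

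If $T$ has trunk height at least $b$ and dimension at most $l$, then inserting $T$ along the branch gives a tree $S'$ containing a copy of $T$, and an exterior substitution $\kappa:S\to S'$. The case $T=D^{l-1}$ is *pruning* (Corollary 3.4.15).

**Definition 1.1.** A *move* is a pruning substitution if $\mathcal R=\mathsf{su}$, and any exterior substitution if $\mathcal R=\mathsf{sua}$.

A branch of height $b$ with leaf $x$ is a *redex* of $\sigma:S\to\Gamma$ if the normal form of $\sigma(x)$ is an identity or, when $\mathcal R=\mathsf{sua}$, a standard composite over a non-linear tree of trunk height at least $b$. We call $\sigma$ *reduced* if it has no redex.

Write $\mathcal T^k_T$ for the standard $k$-dimensional term over $T$, where $k\ge\dim T$. We use the following results.

**(S1)** The tree $S'$ is the pushout of $x:D^l\to S$ and $\mathcal T^l_T:D^l\to T$ (Theorem 3.4.10). The map $\kappa$ sends the $m$-source and $m$-target of $x$ to the standard $m$-dimensional terms on the $m$-source and $m$-target of $T$. It sends variables outside the branch to variables. These, together with the variables of $T$, exhaust the variables of $S'$ (Definitions 3.4.3–3.4.5).

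**(S2)** For a move $\kappa:S\to S'$ and a coherence $(S,A)$, the pair $(S',\kappa A)$ is a coherence, and $(S,A)[\sigma\kappa]=(S',\kappa A)[\sigma]$. A coherence of type $u\to u$ equals the identity on $u$, and a unary composite equals its argument. Equality preserves support (§§4.2–4.3).

**(S3)** We have $\mathcal T^{k+1}_S=\mathsf{id}(\mathcal T^k_S)$ for $k\ge\dim S$. In $\mathrm{Catt}_{\mathsf{sua}}$, every move sends $\mathcal T^k_S$ to $\mathcal T^k_{S'}$ (Theorems 3.3.27 and 3.4.37).

**(S4)** Every term has a unique, computable normal form. The normal forms are the variables, the identities on normal forms, and the terms $c[\sigma]$ in which $c$ is neither an endo-coherence nor a unary composite, $\sigma$ is reduced, and all subterms are normal (§§4.2.1, 4.3.1 and 4.3.2).

**(S5)** A $k$-dimensional Catt term over $D^k$ with full support equals the top variable in $\mathrm{Catt}_{\mathcal R}$ (Theorem 4.2.9 and Corollary 3.4.15).

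## 1.3 Padding

For $j<k$, a standard ternary composite whiskers a $k$-cell on both sides by $(j+1)$-cells. Call a weak $\infty$-category *unital* if whiskering by two identities in this way always returns the original cell. Strict $\infty$-categories are unital, semistrict models are unital by (S5), and pullbacks of unital objects are unital.

The next lemma abstracts the padding construction of [Ric25, §4.5.1].

**Lemma 1.2.** *Let $f:X\to V$ be a morphism with $V$ unital. Suppose that any two parallel cells with the same image are joined by a cell which $f$ sends to an identity. If $v$ is in the image of $f$, then every sphere $a$ with $fa=\partial v$ has a filler over $v$.*

*Proof.* Choose $x$ over $v$, and suppose its faces agree with $a$ below dimension $j$. The two $j$-cells of $a$ are parallel to the $j$-source and $j$-target of $x$, and have the same respective images. Join them by cells over identities and whisker $x$ with these cells. The result lies over $v$ and agrees with $a$ below dimension $j+1$. Repeat for each $j<\dim v$. ∎

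**Lemma 1.3.** *Let $S$ be a tree. Suppose $f:FG\to\overline S$ sends every cell of $G$ to a variable, except for some locally maximal cells, which it sends to identities. If $s,s'$ are parallel and $fs=fs'$, then every cell $s^*\to s'^*$ lifts to a cell $s\to s'$ which $f$ sends to an identity.*

*Proof.* By (W3), choose a lift $c[\rho]$ with $c=(S_1,u\to u')$ and $\rho:S_1\to G$. The variables which $f\rho$ sends to identities are leaves. Pruning them gives $f\rho=i\kappa$, where $\kappa:S_1\to S_2$ is a composite of prunings and $i$ is inert.

An injective renaming preserves normal forms, so $i$ is injective on $\overline{S_2}$. Hence $\kappa u=\kappa u'$, and $f(c[\rho])$ is an identity by (S2). ∎

**Proposition 1.4.** *For every tree $S$, the map $K:FS\to\overline S$ is a trivial fibration.*

*Proof.* If $Ks=Ks'$ then $s^*=s'^*$, because equality preserves support. Lemma 1.3 therefore gives the hypothesis of Lemma 1.2, and it remains to prove that $K$ is surjective.

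We induct on the size of a term, for all trees at once. Variables lift. For a term $(S_1,A)[\sigma]$, every term in $A$ or $\sigma$ lifts by induction. By Lemma 1.2 we can choose these lifts in order of dimension with matching boundaries. This gives a Catt type $A'$ and a Catt substitution $\sigma'$. Supports are unchanged, so $(S_1,A')[\sigma']$ is a Catt term, and it is the required lift. ∎

Since $K$ is surjective and preserves support, $FS\to S^*$ factors through a morphism $\overline S\to S^*$.

# 2 Homotopy theory over a semistrict base

We state a contractibility property $(\mathrm C_n)$ of cylinders and show that it yields a model structure and a descent theorem. These results at level $n+1$ then prove $(\mathrm C_n)$. We use standard facts about homotopy colimits from [Hir03].

Fix $0\le N\le\infty$. Objects constructed in $\mathcal W$ are regarded as objects of $\mathcal W^N$ by truncation.

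## 2.1 Cylinders

**Definition 2.1.** A *pair* $(X,Y)$ consists of an object $X\in\mathcal W^N$, a semistrict model $Y$, and a morphism $X\to\mathrm{tr}_NY$. A morphism of pairs is a commuting square whose second component is a map of semistrict models. We say that $X$ is *contractible over $Y$* if $X\to\mathrm{tr}_NY$ is a trivial fibration.

If a map already lifts fillers of dimension at most $n$, the small object argument factors it as an attachment of cells of dimension greater than $n$, followed by a trivial fibration. By Proposition 1.4, the fold map therefore factors in $\mathcal W$ as
$$F\partial D^{k+1}\longrightarrow E^k\longrightarrow\overline{D^k},$$
where the first map attaches cells of dimension greater than $k$ and the second is a trivial fibration. The *interval* $E^k$ has two ends $FD^k\to E^k$. They have a common retraction $r$ over $\overline{D^k}$, again by Proposition 1.4.

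**Definition 2.2.** Fix a *level* $n\ge0$. Let $H\subseteq G$ be globular sets with the same cells below dimension $n$. We define $\mathrm{Cyl}(G,H)\in\mathcal W$, with two ends $FG\to\mathrm{Cyl}(G,H)$, by induction on dimension. The cylinders on $D^k$ will have maps to $\overline{D^k}$ that are compatible with faces.

- In general, $\mathrm{Cyl}(G,H)$ is the colimit of $\mathrm{Cyl}(D^k,x^{-1}H)$ over the cells $x:D^k\to G$.
- We put $\mathrm{Cyl}(D^k,D^k)=FD^k$.
- For $H\subseteq\partial D^k$, attach a $k$-cell to each end of $\mathrm{Cyl}(\partial D^k,H)$. Then attach cells of dimension greater than $n$ to make the map to $\overline{D^k}$ a trivial fibration. The result is $\mathrm{Cyl}(D^k,H)$. When $H=\partial D^k$, we choose it to be $E^k$.

The last factorisation exists because the object being extended receives a map from $FD^k$ that is bijective below dimension $n$.

Either end $FG\to\mathrm{Cyl}(G,H)$ is a composite of pushouts of the *corner maps*
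$$FD^k\amalg_{F\partial D^k}\mathrm{Cyl}(\partial D^k,H')\longrightarrow\mathrm{Cyl}(D^k,H'),$$
with one pushout for each cell outside $H$, taken in order of dimension. The property we require is the following.

> $(\mathrm C_n)$ For every tree $S$, all $H\subseteq G\subseteq S$ as above, and either end, $FS\amalg_{FG}\mathrm{Cyl}(G,H)$ is contractible over $\overline S$.

To put operations on sets of cylinders, we use the freeness in (W1).

**Lemma 2.3.** *Let $V:\mathcal C\to\mathcal W^N$ be a functor, let $P$ be a functor from $\mathcal C$ to $N$-globular sets, and let $\pi:P\to V$ be natural. Suppose that, for each tree $S$ of dimension at most $N$, the functor $\mathrm{Hom}(S,P-)$ is a coproduct of representables $\mathcal C(C_i,-)$, and that each $\pi_{C_i}$ is a trivial fibration. Then $P$ lifts to a functor into $\mathcal W^N$ for which $\pi$ preserves the operations.*

*Proof.* Define the operations by induction on dimension. For $c=(S,A)$, the sphere $A[\rho]$ is already defined, naturally in $\rho:S\to PC$. For the universal element $\rho_i:S\to PC_i$, choose a filler of $A[\rho_i]$ over $c[\pi\rho_i]$. Extend to all $\rho$ by the Yoneda lemma. ∎

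For a pair $(X,Y)$, put $VX=X\times_{Y|B}X$, where $B=\mathrm{tr}_{n-1}X$.

**Proposition 2.4.** *Assume $(\mathrm C_n)$. The diagonal has a factorisation in $\mathcal W^N$, natural in the pair $(X,Y)$,*
$$X\xrightarrow{\ \delta\ }PX\xrightarrow{(e_0,e_1)}VX,$$
*in which $e_0$ and $e_1$ are trivial fibrations. If $X$ is contractible over $Y$, then $(e_0,e_1)$ is also a trivial fibration.*

*Proof.* A $k$-cell of $PX$ consists of a subobject $H\subseteq D^k$ containing the cells below dimension $n$, and a morphism of pairs
$$(\mathrm{Cyl}(D^k,H),\overline{D^k})\to(X,Y).$$
Faces are given by restriction. The maps $e_0,e_1$ evaluate at the ends, and $\delta$ is the inclusion of the cells with $H=D^k$. All these maps are bijective below dimension $n$.

By $(\mathrm C_n)$, the domain of each corner map is contractible over $\overline{D^k}$. The corner map therefore has a retraction over $\overline{D^k}$, which shows that $e_0$ and $e_1$ are trivial fibrations.

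A lifting problem for $(e_0,e_1)$ asks us to extend a map into $X$, over $Y$, along the final cell attachments of Definition 2.2. This is possible when $X$ is contractible over $Y$.

The functor $\mathrm{Hom}(S,P-)$ is the coproduct, over $H\subseteq S$, of the functors represented by $(\mathrm{Cyl}(S,H),\overline S)$. These pairs are contractible by $(\mathrm C_n)$, so Lemma 2.3 applies. In the summand $H=S$, choose the filler $\delta(c[\mathrm{id}])$ for each coherence $c$. Inductively this has the required boundary, and the choice makes $\delta$ preserve the operations. ∎

## 2.2 The model structure

Fix a semistrict model $Y$ and a map $B\to\mathrm{tr}_{n-1}Y$. Let $\mathcal M_n(B,Y)$ be the category of objects over $Y$ with $(n-1)$-truncation $B$, and maps over $Y$ that are the identity on $B$. It is locally presentable, being the category of models of an essentially algebraic theory. Its initial object is $\mathrm{sk}\,B$, its terminal object is $Y|B$, and its connected colimits are computed in $\mathcal W^N$.

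A morphism $(B,Y)\to(B',Y')$ induces a *pushforward* $X\mapsto X\amalg_{\mathrm{sk}B}\mathrm{sk}\,B'$. Its right adjoint is pullback along $Y|B\to Y'|B'$.

Let $I$ be the set of all pushforwards to $\mathcal M_n(B,Y)$ of the maps $F\partial D^k\to FD^k$ over $\overline{D^k}$, for $n\le k\le N$. Define $J$ in the same way from the first ends $FD^k\to E^k$. The $I$-injective maps are exactly the trivial fibrations.

For parallel $k$-cells of $X$, write $x\sim y$ if they are the ends of a morphism of pairs $(E^k,\overline{D^k})\to(X,Y)$. Call $f:X\to X'$ a *weak equivalence* if, for $n\le k\le N$, every sphere $a:\partial D^k\to X$ and filler $x'$ of $fa$ admit a filler $x$ of $a$ with $fx\sim x'$. Definitions of this form appear in [Ara13; Hen16; Isa18].

**Theorem 2.5.** *Assume $(\mathrm C_n)$. Then $\mathcal M_n(B,Y)$ is a model category with these weak equivalences, generating cofibrations $I$ and generating trivial cofibrations $J$. Every object is fibrant, and pushforward is left Quillen.*

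*Proof.* We check the hypotheses of the recognition theorem [Hov99, Theorem 2.1.19].

*The relation $\sim$.* It is reflexive, preserved by all maps, and reflected on parallel cells by trivial fibrations. Hence, for parallel cells $u,u'$ of $PX$,
$$e_0u\sim e_0u'\implies e_1u\sim e_1u'.\tag{1}$$
Also, $y\sim z$ exactly when some cell $u$ of $PX$ has ends $y,z$ and boundary $\delta(\partial y)$. Taking $u'=\delta x$ in (1) shows that $y\sim z$ and $y\sim x$ imply $z\sim x$. So $\sim$ is an equivalence relation. It follows that weak equivalences are closed under composition. Closure under retracts and transfinite composition follows from the definition.

*Pushouts of $J$.* Let $j:X\to X'$ attach one interval, and let $r$ be the induced retraction. There is a map $h:X'\to PX'$ with
$$e_0h=jr,\qquad e_1h=\mathrm{id},\qquad hj=\delta j.$$
For $j:FD^k\to E^k$, it is obtained by lifting against the trivial fibration $PE^k\to VE^k$. The general case follows by naturality and the pushout property.

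If $x'$ fills $ja$, then $rx'$ fills $a$, and $hx'$ witnesses $jrx'\sim x'$. Thus $j$ is a weak equivalence, and so is every relative $J$-cell complex.

*Cancellation of $J$-cell complexes.* With $j$ as above, suppose that $g:X'\to X''$ is such that $gj$ is a weak equivalence. Let $a$ be a sphere in $X'$ and $v$ a filler of $ga$.

Choose a filler $u$ of $(Pg)ha$ with $e_1u=v$. Then $e_0u$ fills $gjra$, so there is a filler $x$ of $ra$ with $gjx\sim e_0u$. Choose a filler $u'$ of $ha$ with $e_0u'=jx$. By (1), the filler $e_1u'$ of $a$ satisfies $ge_1u'\sim v$. Thus $g$ is a weak equivalence. By transfinite induction, the same holds for any relative $J$-cell complex $j$.

*Trivial fibrations.* These are $J$-injective weak equivalences. Conversely, let $f$ be a $J$-injective weak equivalence. Lifting an interval $fx\sim x'$ with first end $x$ gives a filler over $x'$, so $f$ is a trivial fibration.

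*Two out of three.* Factor a weak equivalence as $pj$, with $j$ a relative $J$-cell complex and $p$ a $J$-injective map. By the previous two steps, $p$ is a trivial fibration. Since $j$ has a retraction, weak equivalences reflect $\sim$ on parallel cells. This shows that $f$ is a weak equivalence whenever $g$ and $gf$ are.

If instead $f=pj$ and $gf$ are weak equivalences, then so is $gp$, by cancellation. Every sphere lifts along $p$, so $g$ is a weak equivalence.

The maps of $J$ are $I$-cofibrations, so the recognition theorem applies. They have retractions, so every object is fibrant. Pushforward preserves $I$ and $J$, so it is left Quillen. ∎

Suppose $B\to\mathrm{tr}_{n-1}Y$ is a trivial fibration. Then so is $Y|B\to Y$. Since all objects are fibrant, an object of $\mathcal M_n(B,Y)$ is then contractible over $Y$ exactly when it is weakly equivalent to the terminal object.

**Corollary 2.6.** *Assume $(\mathrm C_n)$. Let $A\to A'$ attach cells of dimension at least $n$, with $A$ and $A'$ contractible over $Y$. If $(A,Y)\to(X,Y')$ is a morphism of pairs and $X$ is contractible over $Y'$, then so is $X\amalg_AA'$.*

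*Proof.* The map $A\to A'$ is a trivial cofibration, and $X\to X\amalg_AA'$ is a pushout of its pushforward. ∎

## 2.3 Descent

Let $\mathcal C$ be either the category of all pairs or, when $N=\infty$, the category of pairs $(Y,Y)$ with the identity structure map. For $\dim S\le N$, globular maps $S\to X$ are represented in $\mathcal C$ by an object $C_S$. It is $(FS,\overline S)$ in the first case and $(\overline S,\overline S)$ in the second.

A *resolvent* is a functor $Z:\mathcal C\to\mathcal W^N$ equipped with

- a natural morphism $\varepsilon:Z(X,Y)\to X$ that is bijective below dimension $n$, and
- a natural section $\eta$ of $\varepsilon$ on underlying globular sets,

such that each $Z(C_S)$ is contractible over $\overline S$. The section $\eta$ need not preserve operations. The next lemma corrects this up to homotopy.

**Lemma 2.7.** *Assume $(\mathrm C_n)$, and let $Z$ be a resolvent. Consider a cocone in $\mathcal C$ whose apex has base $Y$ and whose maps are the identity on a common $(n-1)$-truncation $B$. If $Z$ sends it to a homotopy colimit cocone in $\mathcal M_n(B,Y)$, then it is itself a homotopy colimit cocone there.*

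*Proof.* Let $\mathcal C'$ be the category of objects $C=(X,Y)$ of $\mathcal C$ equipped with a morphism $w:ZC\to W$ over $Y$ that is bijective below dimension $n$. On $\mathcal C'$, define a globular set
$$Q(C,W)=\{(x,u)\in X\times PW: w\eta x=e_0u\}.$$
The map
$$\pi:Q(C,W)\to X\times_{Y|\mathrm{tr}_{n-1}X}W,\qquad (x,u)\mapsto(x,e_1u),$$
is a pullback of $PW\to VW$.

The functor $\mathrm{Hom}(S,Q-)$ is a coproduct, over $H\subseteq S$, of representables. The representing objects are $C_S$ with
$$W=Z(C_S)\amalg_{FS}\mathrm{Cyl}(S,H),$$
where $FS\to Z(C_S)$ is given on variables by $\eta$. These $W$ are contractible over $\overline S$ by Corollary 2.6. By Proposition 2.4 and Lemma 2.3, $Q$ has natural operations preserved by both of its projections, to $X$ and to $W$.

The first projection is a pullback of $e_0$, so it is always a trivial fibration. Hence the map $Q(C,ZC)\to Q(C,X)$ induced by $\varepsilon$ is a weak equivalence. Since $\varepsilon\eta=\mathrm{id}$, the globular set $Q(C,X)$ is $PX$, and its second projection is the trivial fibration $e_1$. The natural composite
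$$Q(C,ZC)\longrightarrow ZC\xrightarrow{\ \varepsilon\ }X$$
is therefore a weak equivalence. By the definition of $\sim$, it remains one over the base of the apex.

In the homotopy category, the comparison map from the homotopy colimit to the apex is now a retract of the corresponding map for $Z$. It is therefore invertible. ∎

**Proposition 2.8.** *Assume $(\mathrm C_n)$, and let $X_\bullet$ be a simplicial object of $\mathcal M_n(B,Y)$. Suppose that, for every tree $S$ of dimension at most $N$ and globular map $\tau:S\to Y|B$, the simplicial set $L(\tau)$ of lifts of $\tau$ to $X_\bullet$ is weakly contractible. Then $\mathrm{hocolim}\,X_\bullet\to Y|B$ is a weak equivalence.*

*Proof.* We construct a resolvent on all pairs. Put $Z_0X=\mathrm{sk}\,\mathrm{tr}_{n-1}X$. Given $Z_i$ and its map to the identity functor, consider the triples $(S,\lambda,\sigma)$ where

- $S$ is a tree of dimension at most $N$,
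- $\lambda$ is a lifting problem of $\partial D^k\to D^k$ against $Z_iFS\to FS$, with $n\le k\le N$, and
- $\sigma:S\to X$ is a globular map.

Form $Z_{i+1}X$ by attaching one $k$-cell for each triple, along the image under $Z_i\sigma$ of the sphere of $\lambda$. Send this cell to the image in $X$ of the disc of $\lambda$. Let $Z=\mathrm{colim}_i\,Z_i$.

Each $ZFS\to FS$ is a trivial fibration, so $ZFS$ is contractible over $\overline S$. Lifting the top cells of the discs, compatibly with faces, gives a natural section $\eta$. Thus $Z$ is a resolvent.

The cell indexed by $(S,\lambda,\sigma)$ is attached by a map $A\to A'$ of $I$, between cofibrant objects. This map depends on $\sigma$ only through its image $\tau$ in $Y|B$. So $Z_iX_\bullet\to Z_{i+1}X_\bullet$ is a pushout of the coproduct, over $(S,\lambda,\tau)$, of the maps
$$L(\tau)_\bullet\cdot A\longrightarrow L(\tau)_\bullet\cdot A',$$
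where the dot denotes a copower. The same description holds for $Y|B$, with each $L(\tau)$ replaced by a point.

For cofibrant $A$ and weakly contractible $L$, the map $\mathrm{hocolim}(L_\bullet\cdot A)\to A$ is a weak equivalence. Homotopy colimits commute with one another. By induction on $i$ and passage to the colimit, $\mathrm{hocolim}\,ZX_\bullet\to Z(Y|B)$ is a weak equivalence. Now apply Lemma 2.7. ∎

## 2.4 Lowering the level

The main task is to understand a tree with intervals attached to some of its $n$-cells. We resolve the intervals by free objects on globular sets, for which (W3) is available.

Let $\mathbb F_\bullet$ be the standard simplicial resolution of the category consisting of one isomorphism [DK80, §2]. It has two objects, each $\mathbb F_q$ is free on a graph, and its four simplicial sets of morphisms are weakly contractible.

Fix a tree $S$ and a set $U$ of its $n$-cells. Form $G$ by adding to $S$ a new cell $a'$ parallel to each $a\in U$. Form $G_q$ by adding to $G$, on each pair $\{a,a'\}$, a copy of the generating graph of $\mathbb F_q$. We call these new $(n+1)$-cells *edges*.

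The $G_q^*$ form a simplicial strict $\infty$-category. Sending $a'$ to $a$ and edges to identities gives maps $G_q^*\to S^*$ and $FG_q\to\overline S$.

**Lemma 2.9.**

1. *Let $b,b'$ be parallel $n$-cells of $G^*$, with images $\bar b,\bar b'$ in $S^*$. There is a weakly contractible simplicial set $L$ and an isomorphism $G_\bullet^*(b,b')\cong L_\bullet\times S^*(\bar b,\bar b')$ over $S^*(\bar b,\bar b')$. Here each $L_q$ is regarded as a discrete $\infty$-category.*
2. *The map $FG_q\to G_q^*\times_{S^*}\overline S$ is a trivial fibration.*

*Proof.* (1) For any globular set $H$,
$$H^*(x,y)=\coprod_{x=x_0,\dots,x_r=y}\ \prod_{i=1}^r H(x_{i-1},x_i)^*.$$
If $n>0$, each non-empty hom of $G_q^*$ between objects is therefore a finite product of instances of the same construction at level $n-1$. It suffices to treat $n=0$.

Let $S$ have objects $a_0,\dots,a_r$ and successive homs $A_1,\dots,A_r$. For $i<j$, with $b$ over $a_i$ and $b'$ over $a_j$, the formula gives
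$$\mathbb F_q(b,a_i)\times A_{i+1}^*\times\mathbb F_q(a_{i+1},a_{i+1})\times\cdots\times A_j^*\times\mathbb F_q(a_j,b').$$
The factors $\mathbb F_q$ at objects outside $U$ are omitted. For $i=j$ the hom is $\mathbb F_q(b,b')$ or a point, and for $i>j$ it is empty. We may thus take $L$ to be a finite product of homs of $\mathbb F_\bullet$.

(2) By Lemmas 1.2 and 1.3, it suffices to prove surjectivity. Let $(z,t)$ be a $k$-cell of the target. Let $S_2\subseteq S$ be the support of $t$, and let $z_2$ be the $k$-cell of $S_2^*$ with full support.

Suppose first that $z=\varphi(z_2)$ for a strict functor $\varphi:S_2^*\to G_q^*$ over $S^*$. By (W3), $\varphi$ lifts to $\tilde\varphi:FS_2\to FG_q$. For a variable $x$, the image of $\tilde\varphi(x)$ in $\overline S$ has the support and dimension of $x$, so it equals $x$ by (S5). Applying $\tilde\varphi$ to a lift of $t$ from Proposition 1.4 gives a preimage of $(z,t)$.

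This covers $k\le n$, since the pasting diagram of $z$ then contains no edges and is itself a map $S_2\to G_q$.

Now let $k>n$. At each node of height $n$, the pasting diagram of $z$ reads
$$w_0\,A_1\,w_1\cdots A_r\,w_r,$$
where the $w_i$ are possibly empty words of edges and the $A_i$ come from $S$. Define $\varphi$ to agree with the inclusion below dimension $n$, and define it at this node as follows.

- If $r\ge1$, whisker the cells of $A_1$ by $w_0$ and $w_1$, and whisker the cells of each later $A_i$ on the right by $w_i$. Send the $n$-cells to the start of $w_0$ and the ends of $w_1,\dots,w_r$.
- If $r=0$, send the single $n$-cell to the start of $w_0$.

Then $z=\varphi(z_2)*_nw$, where the $(n+1)$-cell $w$ collects the words at the nodes with $r=0$. The cell $w$ lies over an identity of $S^*$.

By the first case, $(\varphi(z_2),t)$ has a preimage $s$. Let $u$ be its $n$-target, with image $\bar u\in\overline S$. By the case $k=n$ and Lemma 1.2, the cell $(\mathrm{tgt}\,w,\bar u)$ has a preimage $u'$ parallel to $u$. Lemma 1.3 gives a cell $u\to u'$ over $(w,\mathsf{id}(\bar u))$. Whiskering $s$ by an identity on the left and this cell on the right gives a preimage of $(z,t)$. ∎

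**Proposition 2.10.** *For $n\le N$, the property $(\mathrm C_{n+1})$ implies $(\mathrm C_n)$.*

*Proof.* We first show that attaching $E^n$ to $FS$ at every $a\in U$, along either end, gives an object contractible over $\overline S$.

Put $B=\mathrm{tr}_nFG=\mathrm{tr}_nFG_q$. The map $B\to\mathrm{tr}_n\overline S$ is a trivial fibration by Proposition 1.4, since $FS\to FG$ is bijective below dimension $n$. In $\mathcal M_{n+1}(B,\overline S)$, consider the simplicial object
$$M_\bullet=(G_\bullet^*\times_{S^*}\overline S)\,|\,B.$$
Let $\tau:S_1\to\overline S|B$ be a map from a tree. Its cells of dimension at most $n$ lift uniquely to $M_q$. Its remaining cells are partitioned into the non-empty homs of $S_1$ between parallel $n$-cells, each of which is a connected globular set. By Lemma 2.9(1), the lifts of $\tau$ form a finite product of weakly contractible simplicial sets. Proposition 2.8 gives
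$$\mathrm{hocolim}\,M_\bullet\simeq\overline S|B.\tag{2}$$

Use a superscript $0$ for the special case $S=D^n$ with $U$ its top cell. Let $E_q$ be a functorial cofibrant replacement of $M^0_q$. The interval $E^n$ is cofibrant and contractible in $\mathcal M_{n+1}(B^0,\overline{D^n})$, so (2) gives $\mathrm{hocolim}\,E_\bullet\simeq E^n$.

Each $a\in U$ gives a pushforward $a_!$ from this category to $\mathcal M_{n+1}(B,\overline S)$. Taking coproducts in the latter category, put
$$\Phi(E)=FG\amalg\coprod_{a\in U}a_!E.$$
The functors $a_!$ are left Quillen and $FG$ is cofibrant. On cofibrant objects, $\Phi$ therefore preserves weak equivalences and homotopy colimits of simplicial objects. The object we wish to understand is $\Phi(E^n)$.

There is a canonical simplicial map $\Phi(E_\bullet)\to M_\bullet$, and we claim that it is a weak equivalence in each degree. By Lemma 2.9(2), the map $FG_q^0\to M_q^0$ lifts to a weak equivalence $FG_q^0\to E_q$ of cofibrant objects. Moreover, the composite
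$$FG_q=\Phi(FG^0_q)\longrightarrow\Phi(E_q)\longrightarrow M_q$$
is a trivial fibration by the same lemma. The claim follows by two out of three. Hence
$$\Phi(E^n)\simeq\mathrm{hocolim}\,\Phi(E_\bullet)\simeq\mathrm{hocolim}\,M_\bullet\simeq\overline S|B,$$
and $\Phi(E^n)$ is contractible over $\overline S$.

We now prove $(\mathrm C_n)$ for $H\subseteq G'\subseteq S$ by induction on $\dim G'$, for all $S$ at once. The object $FS\amalg_{FG'}\mathrm{Cyl}(G',H)$ is built in two stages. The first attaches $E^n$ at the $n$-cells of $G'$ outside $H$, which gives a contractible object by the above.

The second takes pushouts of corner maps with $n<k\le\dim G'$. Each attaches cells of dimension at least $n+1$. Its domain is contractible over $\overline{D^k}$ by the inductive hypothesis for $\partial D^k$, and its codomain is contractible by construction. Corollary 2.6 at level $n+1$ completes the proof. ∎

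**Theorem 2.11.** *For every semistrict model $Y$, the category $\mathcal W/Y$ has a model structure with the weak equivalences of §2.2. Its cofibrations are generated by the maps $F\partial D^k\to FD^k$, and every object is fibrant. Taking $Y$ to be terminal gives a model structure on $\mathcal W$.*

*Proof.* For finite $N$, the property $(\mathrm C_{N+1})$ follows from Proposition 1.4, since the cylinders then attach only cells above dimension $N$. Proposition 2.10 gives $(\mathrm C_0)$ for every finite $N$.

The cylinders were chosen independently of $N$, truncation preserves colimits, and a map is a trivial fibration if all its truncations are. So $(\mathrm C_0)$ holds for $N=\infty$, and Theorem 2.5 applies. ∎

From now on $N=\infty$ and $n=0$. We will use freely that a weak equivalence over $Y$ remains one after composing with a map of semistrict models $Y\to Y'$.

# 3 Normal forms as cell structures

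We show that extending a semistrict context by a variable gives a homotopy pushout of weak $\infty$-categories. By Lemma 2.7, it is enough to find a resolvent with this property. We obtain one by realising a nerve in the style of Berger [Ber02]. Normal forms then organise its cells, much as in Brown's treatment of rewriting systems [Bro92].

All contexts, coherences and substitutions in this section belong to $\mathrm{Catt}_{\mathcal R}$.

## 3.1 Active and inert maps

Call a composite of moves, possibly empty, *active*. Call a map *standard* if it has the form $i\kappa$, with $i$ inert and $\kappa$ active.

**Lemma 3.1.** *Standard maps are closed under composition.*

*Proof.* It suffices to write $\kappa i=i'\kappa_1$, where $i:S_1\to S$ is inert, $\kappa$ is a move, $i'$ is inert, and $\kappa_1$ is a move or an identity. Let $\kappa$ insert $T$ along a branch of height $b$ with leaf $x$. If $S_1$ contains no cell of the branch, then $\kappa i$ is inert.

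Otherwise, the cells of the branch that lie in $S_1$ form a hom of the tree $S_1$. This is a tree contained in a disc, and so is a disc. These cells therefore form a branch of $S_1$ of height $b$, ending in a face $y$ of $x$, possibly $x$ itself, of dimension $m>b$.

By (S1), $\kappa(y)$ is the standard $m$-dimensional term on a copy of the boundary tree $\partial_mT$. This tree has trunk height at least $b$ and dimension at most $m$, so it can be inserted into $S_1$. Let $\kappa_1$ be the exterior substitution. The pushout property gives $\kappa i=i'\kappa_1$, and $i'$ sends variables to variables by (S1). If $\kappa$ is a pruning, then $\kappa_1$ is a pruning or an identity. ∎

The *size* of a cell of $\overline\Gamma$ is the pair consisting of its dimension and the length of its normal form, ordered lexicographically. The *weight* of $\sigma:S\to\Gamma$ is the multiset of sizes of its values on the leaves. Weights are well ordered by the multiset order.

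**Lemma 3.2.** *If $\sigma$ has a redex, then $\sigma=\sigma'\kappa$, where $\kappa$ is a move along that branch and $\sigma'$ has smaller weight. If $i$ is inert and not an identity, then $\sigma i$ has smaller weight than $\sigma$.*

*Proof.* The factorisation is given by (S1). An identity on a leaf is removed or replaced by its source. A standard composite is replaced by its arguments on leaves, which are proper subterms of no greater dimension. The other leaves keep their values.

For the second claim, the image of $i$ omits at least one leaf. Each of its own leaves is either a leaf of the larger tree or a proper face of an omitted leaf. ∎

**Proposition 3.3.** *Every $\sigma:S\to\Gamma$ factors uniquely as $\sigma=\sigma^{\mathrm r}\kappa$, with $\kappa$ active and $\sigma^{\mathrm r}$ reduced. The weight of $\sigma^{\mathrm r}$ is at most that of $\sigma$.*

*Proof.* We prove a relative statement for trees $S=\Sigma^hS_0$. Call a map *$h$-active* if it is a composite of moves along branches of height at least $h$. Call a substitution *$h$-reduced* if it has no redex of height at least $h$. An *$h$-factorisation* is an $h$-active map followed by an $h$-reduced one.

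These exist, with the stated bound on weight, by Lemma 3.2. We prove uniqueness by induction on $S_0$, for all $h$. Note that in a non-linear tree of trunk height at least $h$, every branch has height at least $h$.

*Suppose $S_0$ is linear.* Then $S=D^k$, and $\sigma$ is a cell $t$. Consider an $h$-factorisation $\sigma=\sigma'\kappa$ through a tree $T$ of dimension $l\ge h$. By (S3), $\kappa$ is the standard term $\mathcal T^k_T$. For $\mathcal R=\mathsf{su}$ this holds directly, as $T$ is linear and $\kappa$ is an iterated identity. Thus
$$t=\mathsf{id}^{k-l}(s),\qquad s=\sigma'(\mathcal T^l_T).$$
If $T$ is non-linear, then $\sigma'$ is reduced, so by (S4) the normal form of $s$ is the standard composite on $T$ and $\sigma'$. If $T$ is linear, then $\sigma'$ is the cell $s$, and either $l=h$ or $s$ is not an identity. In this second case, when $\mathcal R=\mathsf{sua}$, the cell $s$ is also not a standard composite over a non-linear tree of trunk height at least $h$.

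Hence $s$ is found by removing identities from $t$ until none remain or dimension $h$ is reached. Its normal form determines which case holds, and then determines $T$, $\sigma'$ and $\kappa$.

*Suppose $S_0=S_1\vee S_2$, with neither summand a point.* Each move of height at least $h$ acts on one summand, and each redex of height at least $h$ belongs to one summand. An $h$-factorisation therefore restricts to $h$-factorisations on $\Sigma^hS_1$ and $\Sigma^hS_2$, and is determined by them. These are unique by induction.

*Suppose $S_0=\Sigma S_1$ is non-linear.* By induction there is a unique $(h+1)$-factorisation $\sigma=\sigma_1\kappa_1$. Let $\sigma=\sigma'\kappa$ be an $h$-factorisation, with $\kappa$ written as a sequence of moves. Until a linear tree is reached, every move has height at least $h+1$. If no linear tree is reached, then $(\sigma',\kappa)=(\sigma_1,\kappa_1)$, and the domain of $\sigma_1$ is non-linear.

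Otherwise $\kappa=\kappa''\kappa'$, where $\kappa'$ is $(h+1)$-active with linear codomain. Take an $(h+1)$-factorisation $\sigma'\kappa''=\tau\lambda$. Uniqueness for $\sigma$ gives $\tau=\sigma_1$ and $\lambda\kappa'=\kappa_1$.

If the domain of $\sigma_1$ is non-linear, then $\sigma_1$ is $h$-reduced. The linear case applied to $\sigma'\kappa''$ again gives $(\sigma',\kappa)=(\sigma_1,\kappa_1)$. If that domain is linear, let $\sigma_1=\tau'\lambda'$ be its unique $h$-factorisation. The linear case then gives $(\sigma',\kappa)=(\tau',\lambda'\kappa_1)$. In every case, $(\sigma',\kappa)$ is determined by $(\sigma_1,\kappa_1)$. ∎

Inert maps are reduced, so the factorisation $i\kappa$ of a standard map is unique.

Define the *rank* of $\sigma$ to be the dimension of the domain of $\sigma^{\mathrm r}$. Moves do not increase dimension. Together with Lemma 3.1, this gives
$$\mathrm{rank}(\sigma\tau)\le\mathrm{rank}\,\tau,\qquad \mathrm{rank}(\sigma\tau)\le\mathrm{rank}\,\sigma\ \text{ if }\tau\text{ is standard}.\tag{3}$$

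## 3.2 The nerve

For a coherence $c=(S,A)$ of dimension $k$, let $\ell_c:D^k\to S$ be the cell $c[\mathrm{id}]$. Call $c$ *essential* unless it is an endo-coherence, a unary composite or, when $\mathcal R=\mathsf{sua}$, a standard composite.

By (S4), a reduced map $D^k\to\Gamma$ is either a variable or is uniquely of the form $c[\sigma]$, with $c$ essential and $\sigma$ reduced. If $c$ is inessential, then $\ell_c$ is standard or has rank less than $k$.

**Definition 3.4.** The category $\mathcal J$ has the trees and the coherences as objects. Write $S_j$ for the underlying tree of an object $j$. Morphisms are the following substitutions between underlying trees.

- From a tree to a tree: the standard maps.
- From a tree to a coherence $c$: the standard maps, the maps of rank less than $\dim c$, and the maps $\ell_c\kappa$ with $\kappa$ active.
- From $c_1=(S_1,A_1)$ to $c=(S,A)$: all maps if $\dim c_1<\dim c$, and the active maps $\kappa$ with $\kappa A_1=A$ if the dimensions are equal.

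There are no other morphisms.

Closure under composition follows from Lemma 3.1 and (3), together with three observations. Every morphism from a tree into $c$ has rank at most $\dim c$. A standard map into $D^k$ is active or has rank less than $k$. Finally, $\kappa\ell_{c_1}=\ell_c$ for a morphism $\kappa:c_1\to c$ between coherences of equal dimension, by (S2).

The *nerve* of a semistrict model $Y$ is the presheaf on $\mathcal J$ given by $\mathcal NY(j)=\mathrm{Hom}(S_j,Y)$. We write $\mathcal N\Gamma$ for $\mathcal N\overline\Gamma$. An element at a coherence $c$ is given rank $\dim c$.

Write $[j]$ for the presheaf represented by $j$. Its *boundary* is the following subpresheaf.

- For a tree $S$, the boundary $\partial[S]$ consists of the maps $i\kappa$ with $i$ not an identity.
- For a coherence $c=(S,A)$, the boundary $\partial[c]$ is the union of $[S]$ and all elements of $\mathcal NS$ of rank less than $\dim c$.

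The remaining elements are *interior*. For $[S]$ they are the active maps into $S$. For $[c]$ they are the morphisms from coherences of the same dimension and, if $c$ is essential, the maps $\ell_c\kappa$.

**Definition 3.5.** A *piece* of $\mathcal N\Gamma$ is an element $(j,\sigma)$, with $\sigma$ reduced, of one of three kinds:

1. $j$ is a disc and $\sigma$ is a variable;
2. $j$ is a non-linear tree;
3. $j$ is a coherence.

Its *interior* is the image of the interior of $[j]$ under $\sigma:[j]\to\mathcal N\Gamma$. A *subcomplex* is a subpresheaf that is a union of interiors of pieces.

**Proposition 3.6.** *An inclusion $M\subseteq M'$ of subcomplexes of $\mathcal N\Gamma$ is a transfinite composite of pushouts of maps $\partial[j]\to[j]$, one for each piece of $M'$ outside $M$.*

*Proof.* By Proposition 3.3, every element of $\mathcal N\Gamma$ comes from exactly one interior element of exactly one piece. Indeed, an element at a coherence $(S,A)$, with factorisation $\sigma^{\mathrm r}\kappa$ through $S'$, belongs to the piece $((S',\kappa A),\sigma^{\mathrm r})$. An element at a tree has a reduced part which is a variable, or has non-linear domain, or is a cell $c[\sigma]$ with $c$ essential. These cases give the three kinds of piece.

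It remains to order the pieces so that boundaries come first. Order them lexicographically by the following keys, well ordering any ties:

| Piece | Key |
|---|---|
| $(S,\sigma)$ with $S$ a tree | $(\dim S,\ 0,\ \text{weight of }\sigma)$ |
| $(c,\sigma)$ with $c$ essential | $(\dim c,\ 0,\ \text{weight of }\sigma\ell_c)$ |
| $(c,\sigma)$ with $c$ inessential | $(\dim c,\ 1,\ \emptyset)$ |

An element $\tau$ at a tree then belongs to a piece with key $(\mathrm{rank}\,\tau,\ 0,\ \text{weight of }\tau^{\mathrm r})$. The boundary of a tree piece lies in earlier pieces by Lemma 3.2 and Proposition 3.3.

A boundary element of $(c,\sigma)$ either has rank less than $\dim c$, or has the form $\sigma i\kappa$. In the second case its rank is at most $\dim c$, and its reduced part has weight at most that of $\sigma$. This makes it earlier if $c$ is inessential. It is also earlier if $c$ is essential, since the values of $\sigma$ have smaller size than the normal form $c[\sigma]$. ∎

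## 3.3 Realisation

Apply the small object argument in the category of functors $\mathcal J\to\mathcal W$ to the maps $\mathcal J(j,-)\cdot(F\partial D^k\to FD^k)$. This gives a cell complex $\Psi$ with natural trivial fibrations $\Psi(j)\to\overline{S_j}$.

Let $|-|$ be the colimit-preserving extension of $\Psi$ to presheaves, so that $|[j]|=\Psi(j)$. It sends monomorphisms to cofibrations. Indeed, for $M\subseteq M'$, the map $|M|\to|M'|$ attaches one cell for each cell of $\Psi$ indexed by $j$ and each element of $M'(j)\setminus M(j)$.

Put $ZY=|\mathcal NY|$, with its natural morphism $\varepsilon:ZY\to Y$. Lift the top variable of each disc $D^k$ to $\Psi(D^k)$, compatibly with faces. These lifts give a natural globular section $\eta$ of $\varepsilon$.

Regard a finite globular set $G$ as a context. The variable pieces form a subcomplex $\mathrm{sp}(G)\subseteq\mathcal NG$, and the chosen lifts give a morphism $FG\to|\mathrm{sp}(G)|$.

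**Lemma 3.7.** *The morphism $FG\to|\mathrm{sp}(G)|$ is a weak equivalence over $\overline G$.*

*Proof.* This is trivial for the empty set. For a disc we have $\mathrm{sp}(D^k)=[D^k]$, and both sides are contractible over $\overline{D^k}$.

We also have $\mathrm{sp}(\partial D^k)=\partial[D^k]$. Both sides therefore send the attachment of a cell of $G$ to a pushout of cofibrant objects along a cofibration. The result follows from the gluing lemma, by induction on the dimension and then the number of cells of $G$. ∎

**Proposition 3.8.** *If $j$ is a non-linear tree or a coherence, then $|\partial[j]|\to|[j]|$ is a trivial cofibration over $\overline{S_j}$. The functor $Z$ is a resolvent on semistrict models.*

*Proof.* We treat trees first, by induction on the number of variables, and then coherences, by induction on dimension. Put $S=S_j$. The boundary $\partial[j]$ is a subcomplex of $\mathcal NS$ containing $\mathrm{sp}(S)$.

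If $j$ is a tree, the other pieces of $\partial[j]$ are the proper inclusions of non-linear trees into $S$. If $j$ is a coherence, they are indexed by non-linear trees and coherences of smaller dimension. By induction and Proposition 3.6, $|\mathrm{sp}(S)|\to|\partial[j]|$ is a trivial cofibration.

Lemma 3.7 and Proposition 1.4 now show that $|\partial[j]|$ is contractible over $\overline S$. So is $|[j]|=\Psi(j)$, which proves the first claim.

It follows that $|\mathrm{sp}(S)|\to|\mathcal NS|$ is a trivial cofibration for every tree $S$. Hence $Z\overline S$ is contractible over $\overline S$. ∎

**Theorem 3.9.** *Let $\Gamma'=(\Gamma,x:A)$ be a context of $\mathrm{Catt}_{\mathcal R}$, with $\dim A=k$. Then*
$$\begin{array}{ccc}\overline{\partial D^k}&\longrightarrow&\overline{D^k}\\ \downarrow&&\downarrow\\ \overline\Gamma&\longrightarrow&\overline{\Gamma'}\end{array}$$
*is a homotopy pushout in $\mathcal W/\overline{\Gamma'}$.*

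*Proof.* Weakening preserves and reflects normal forms, so $\mathcal N\Gamma$ is a subcomplex of $\mathcal N\Gamma'$. The only new variable piece is $x$, and its boundary lies in $\mathcal N\Gamma$. Attach it first. By Propositions 3.6 and 3.8, the remaining pieces give a trivial cofibration
$$Z\overline\Gamma\amalg_{|\partial[D^k]|}|[D^k]|\longrightarrow Z\overline{\Gamma'}.$$
The same holds for the context extension $\partial D^k\subset D^k$. By the pasting law, $Z$ sends the displayed square to a homotopy pushout. Lemma 2.7 completes the proof. ∎

# 4 Rehydration

## 4.1 Arbitrary contexts

We can now compare the weak and semistrict theories one variable at a time.

**Theorem 4.1.** *Let $\mathcal R$ be $\mathsf{su}$ or $\mathsf{sua}$. For every Catt context $\Gamma$, the map $K:F\Gamma\to\overline\Gamma$ is a trivial fibration. That is, if $\Gamma\vdash A$ in Catt and $\Gamma\vdash_{\mathcal R}t:A$, then there is a Catt term $\Gamma\vdash s:A$ with $\Gamma\vdash_{\mathcal R}s=t$.*

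*Proof.* We induct on the dimension and then the length of the context. Both sides are empty for the empty context.

Let $\Gamma'=(\Gamma,x:A)$ with $\dim A=k$. By (W2), $F\Gamma'$ is the pushout of
$$F\Gamma\leftarrow F\partial D^k\to FD^k.$$
These objects are cofibrant and the right-hand map is a cofibration, so this is a homotopy pushout in $\mathcal W/\overline{\Gamma'}$.

The maps $K$ send this square to the homotopy pushout of Theorem 3.9. They are trivial fibrations at $\Gamma$ and $\partial D^k$ by induction, and at $D^k$ by Proposition 1.4. Hence $F\Gamma'\to\overline{\Gamma'}$ is a weak equivalence in $\mathcal W/\overline{\Gamma'}$. Its codomain is terminal and its domain is fibrant, so it is a trivial fibration. ∎

**Corollary 4.2.** *In the situation of Theorem 4.1, consider the globular set whose $0$-cells are the Catt terms of type $A$ equal to $t$, and whose $m$-cells are the Catt terms between parallel $(m-1)$-cells that are equal to $\mathsf{id}^m(t)$. Every sphere in this globular set has a filler. Moreover, a rehydration of $t$ can be computed.*

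*Proof.* A sphere $\partial D^m$ in this globular set determines a Catt type lying over the boundary of $\mathsf{id}^m(t)$, and Theorem 4.1 fills it. To compute a rehydration, enumerate the Catt terms of type $A$ and compare their normal forms with that of $t$. The search terminates by Theorem 4.1. ∎

For example, [Ric25, §4.4.4] constructs the syllepsis $\mathsf{EH}_{\phi,\psi}\to\mathsf{EH}^{-1}_{\psi,\phi}$ in $\mathrm{Catt}_{\mathsf{su}}$, over a Catt context. Theorem 4.1 gives a syllepsis in Catt between any two parallel rehydrations of these Eckmann–Hilton terms.

The theorem also accounts for contexts which are well-formed only in the semistrict theory.

**Corollary 4.3.** *The functor from the syntactic category of Catt to that of $\mathrm{Catt}_{\mathcal R}$ is full and essentially surjective.*

*Proof.* A substitution between Catt contexts lifts one term at a time, since Theorem 4.1 allows each type to be prescribed.

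Suppose that $\Delta$ is isomorphic to a Catt context $\Gamma$, and let $A$ be a semistrict type over $\Delta$. The corresponding sphere in $\overline\Gamma$ lifts, in order of dimension, to a Catt type $A'$. By the conversion rule, $(\Delta,x:A)$ is isomorphic to $(\Gamma,x:A')$. Essential surjectivity follows by induction on length. ∎

## 4.2 Models

**Corollary 4.4.** *For every weak $\infty$-category $X$ there are trivial fibrations*
$$X\longleftarrow X'\longrightarrow Y$$
*in $\mathcal W$, where $Y$ underlies a model of $\mathrm{Catt}_{\mathcal R}$. In particular, every weak $\infty$-category is equivalent to a strictly unital and associative one.*

*Proof.* The small object argument gives a trivial fibration $X'\to X$, with $X'$ built by attaching cells. The object $X'$ is the filtered colimit of its finite subcomplexes. By (W2), this is a diagram of objects $F\Gamma$ and substitutions.

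Let $Y$ be the colimit of the corresponding presheaves $\overline\Gamma$. It is a semistrict model, because filtered colimits commute with the finite limits in the definition of a model. The map $X'\to Y$ is a filtered colimit of the trivial fibrations of Theorem 4.1, and so is a trivial fibration. ∎

## 4.3 Future ideas

**Efficient rehydration.** The algorithm of Corollary 4.2 is an exhaustive search, and we have proved no explicit bound on the size of its output. An implementation would need a more direct construction, perhaps using the naturality operations of [BMO+25a].

**Coinductive equivalences.** The weak equivalences of Theorem 2.11 are defined using the contractible intervals $E^k$. We have not compared these intervals with the coinductive walking equivalences of [FHM25]. Theorem 4.1 and its corollaries do not depend on such a comparison, since they are stated using trivial fibrations.
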